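\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sharp Smoothness Criteria for\\[2pt] $T$-stable Varieties in $G/P$}

\bigskip\bigskip
{\bf Abstract}
\end{center}

{\small Let $X$ be an irreducible subvariety of a flag variety $G/P$, stable under a maximal torus $T$, and let $x\in X^T$. Carrell and Kuttler characterized the smoothness of $X$ at $x$ in terms of Peterson translates, the limits of the tangent spaces along those $T$-curves which meet the smooth locus (the good curves). Their criteria require two good curves or a Cohen-Macaulay hypothesis, and partly exclude $G_2$. We find the optimal form of these criteria. For every $G$, one Peterson translate equal to the span of the tangents to the $T$-curves forces smoothness. If $G$ has no $G_2$ factors, so does the equality of any two Peterson translates, and so does a linear reduced tangent cone together with one good curve. For arbitrary $G$, the right number of curves in both statements is three. We also extend Peterson's $ADE$ Theorem to varieties not assumed to have any good curve: in simply laced type, a rationally smooth $X$ has the same multiplicity at all its fixed points. Finally, in the absence of $G_2$ factors, $X$ is smooth if and only if its reduced tangent cones at the fixed points are linear and its equivariant class is indivisible.}

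\section{Introduction}\label{intro}

Fix a semi-simple group $G$ over an algebraically closed field $k$, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. By a {\em $T$-variety in $G/P$} we mean a closed irreducible $T$-stable subvariety $X$ of positive dimension. We are concerned with deciding whether $X$ is smooth at a fixed point $x\in X^T$.

We use the notation of Carrell and Kuttler \cite{ck}. Thus $E(X,x)$ is the set of {\em $T$-curves} (closed irreducible $T$-stable curves) in $X$ through $x$, and $TE(X,x)$ is the sum of their tangent spaces at $x$. The tangent line of such a curve $C$ has a root as its weight, called the weight of $C$. The curve is {\em good} if it meets the smooth locus of $X$, and in that case the {\em Peterson translate}
$$\tau_C(X,x)=\lim_{v\to x}T_v(X)\qquad (v\in C\setminus C^T)$$
is a $T$-submodule of $T_x(X)$ of dimension $\dim X$. At a smooth point, all $T$-curves are good and all Peterson translates equal $TE(X,x)$. The problem is to find converses.

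Peterson gave the first one. A Schubert variety which is smooth at all fixed points above $x$ is smooth at $x$ if {\em all} its Peterson translates at $x$ agree. He deduced his $ADE$ Theorem, that the rationally smooth points of simply laced Schubert varieties are smooth. For an arbitrary $T$-variety $X$, the main results of \cite{ck} (Theorems 1.4 and 7.5) say that each of the following implies smoothness at $x$:
\begin{itemize}
\item[(A)] $\tau_C(X,x)=\tau_D(X,x)=TE(X,x)$ for two distinct good curves $C,D$;
\item[(B)] $G$ has no $G_2$ factors, the reduced tangent cone at $x$ is linear, and $x$ lies on two good curves.
\end{itemize}
One curve is shown to suffice when $X$ is Cohen-Macaulay, and this is the form used in the sequel \cite{ck2}. Much more is now known about Schubert varieties; see for example \cite{ck2,jw} and the recent proof of the Lookup Conjecture by Gaetz and Gao \cite{gg}. For arbitrary $T$-varieties in $G/P$, we know of no later improvement of (A) or (B).

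Our first theorem says that either of the two equalities in (A) is enough by itself, apart from one exception in type $G_2$.

\begin{theorem}\label{PT}
Let $G$ be arbitrary, $X$ a $T$-variety in $G/P$ and $x\in X^T$. Each of the following conditions implies that $X$ is smooth at $x$:
\begin{itemize}
\item[\rm(1)] $\tau_C(X,x)=TE(X,x)$ for one good curve $C$;
\item[\rm(2)] $\tau_C(X,x)=\tau_D(X,x)$ for two distinct good curves whose weights do not form the angle $\pi/6$.
\end{itemize}
In particular, two equal Peterson translates suffice if $G$ has no $G_2$ factors, and three always suffice.
\end{theorem}

The exception in (2) really occurs (Example \ref{E1}), but never for Schubert varieties (Corollary \ref{SV}). Thus Peterson's criterion need only be tested on one pair of good curves, chosen at will. Part (2) rests on a result which has nothing to do with flag varieties, and which contains the general criterion \cite[Theorem 5.2]{ck}.

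\begin{theorem}\label{SURF}
Let $X$ be an irreducible variety with an action of a torus $T$ and an attractive fixed point $x$. Suppose there is a closed irreducible $T$-stable surface $\Sigma\subset X$ through $x$ such that all curves in $E(\Sigma,x)$ are good in $X$ and give the same Peterson translate of $X$. Then $X$ is smooth at $x$.
\end{theorem}

Next we reduce the two curves in (B) to one, and determine what happens when $G_2$ is allowed.

\begin{theorem}\label{TC}
Let $G$ be arbitrary, and let $X$ be a $T$-variety in $G/P$ whose reduced tangent cone at $x\in X^T$ is linear. Suppose $x$ lies on a good curve. Then either $X$ is smooth at $x$, or all of the following hold: $\mult_xX=2$, at most two curves in $E(X,x)$ are good, and their weights are short roots of a single $G_2$ factor.
\end{theorem}

Hence, if $G$ has no $G_2$ factors, {\em $X$ is smooth at $x$ if and only if its reduced tangent cone at $x$ is linear and $x$ lies on one good curve}. For arbitrary $G$ and $\dim X\geq3$, the same holds with three good curves. Neither number can be lowered (Examples \ref{E2} and \ref{E3}).

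It remains to see what can be said when no good curve is given. One always has $|E(X,x)|\geq\dim X$. By a result of Brion \cite{bri}, equality holds if $k=\C$ and $X$ is rationally smooth at $x$.

\begin{theorem}\label{MULT}
Let $X$ be a $T$-variety in $G/P$, and suppose $|E(X,x)|=\dim X$.
\begin{itemize}
\item[\rm(1)] If $G$ is simply laced, then $\mult_xX=\mult_vX$ for every $C\in E(X,x)$, good or not, and every $v\in C\setminus C^T$.
\item[\rm(2)] If $G$ has no $G_2$ factors and $C\in E(X,x)$ is good, then $\mult_xX=2^r$, where $r$ is the codimension of $\tau_C(X,x)\cap TE(X,x)$ in $TE(X,x)$.
\end{itemize}
\end{theorem}

It follows that in simply laced type, a rationally smooth $T$-variety has the same multiplicity at all its fixed points (Corollary \ref{CONST}). This multiplicity can exceed one, even for a normal variety in type $A_3$. What prevents this for a Schubert variety can be read off from its homology class. Let $[X]_T$ be the class of $X$ in the integral equivariant Chow ring of $G/P$, with $G$ taken adjoint. Call a class {\em indivisible} if no integer greater than one divides it.

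\begin{theorem}\label{GLOB}
Suppose $G$ has no $G_2$ factors, and let $X$ be a $T$-variety in $G/P$ whose reduced tangent cones at all fixed points are linear. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $X$ is smooth;
\item[\rm(2)] $X$ is smooth at one fixed point;
\item[\rm(3)] $[X]_T$ is indivisible.
\end{itemize}
They hold whenever the coefficients of the ordinary class $[X]$ in the Schubert basis have greatest common divisor one. In particular, if $k=\C$ and $G$ is simply laced, every rationally smooth $T$-variety with indivisible homology class is smooth.
\end{theorem}

Here $G_2$ has to be excluded (Example \ref{E4}). The closest earlier statement is \cite[Corollary 7.11]{ck}, which derives (1) from (2) when $G$ is simply laced and $X$ is rationally smooth and Cohen-Macaulay with connected Bruhat graph.

The paper is arranged as follows. In \S\ref{crit} we prove Theorem \ref{PT}(1) and Theorem \ref{SURF}. The proof of the latter is a local form of the connectedness argument of Fulton and Hansen \cite{fh} which underlies Zak's theorem on tangencies \cite{zak}; see Hennings \cite{he} for related work on limits of tangent spaces at isolated singularities. In \S\ref{lift} we attach a $T$-surface to each weight of a Peterson translate. The idea of using $T$-surfaces comes from \cite[\S6]{ck}. Theorem \ref{PT}(2) is proved in \S\ref{equal}, and Theorems \ref{MULT}, \ref{TC} and \ref{GLOB} in the three following sections. There we compare equivariant multiplicities along a $T$-curve, a method familiar for Schubert varieties (cf. \cite[\S3]{gg}). At rationally smooth points of Schubert varieties, Kumar \cite{ku} identified their numerators with multiplicities outside type $G_2$, and Dyer \cite{dy} computed these numerators; see the account in \cite{jw}. The last section contains the examples.

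The characteristic of $k$ is arbitrary, except where we specify $k=\C$.

\section{Preliminaries on Attractive Fixed Points}\label{prelim}

In this section and the next, $T$ is any torus and $X$ is an irreducible variety of dimension $n\geq1$ on which $T$ acts. We assume $x\in X^T$ is {\em attractive}. This means that a $T$-stable open neighborhood of $x$ is a closed $T$-stable subvariety of a $T$-module $V$, with $x=0$, and that some one parameter subgroup of $T$ has only positive weights on $V$. For local questions we replace $X$ by this neighborhood. Then $k[X]$ is positively graded, and every nonempty closed $T$-stable subset of $V$ contains $0$. We use linear coordinates on $V$ which are $T$-eigenvectors, and write $C^o=C\setminus\{0\}$ and $\tau_C=\tau_C(X,x)$. Note that $C^o$ is a single orbit.

\begin{lemma}\label{FIN}
Let $Y\subset V$ be nonempty, closed and $T$-stable. Then $Y$ contains closed irreducible $T$-stable subsets of every dimension up to $\dim Y$. An equivariant linear map on $V$ whose kernel contains no $T$-curve of $Y$ is finite on $Y$.
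\end{lemma}

\begin{proof}
The components of $Y$ are $T$-stable. A coordinate which is not identically zero on a component cuts out a $T$-stable divisor on it, nonempty since it contains $0$. This gives the first claim by induction. In the second, the kernel therefore meets $Y$ only in $0$, and the graded Nakayama Lemma applies.
\end{proof}

\begin{lemma}\label{ET}
Let $C$ be good, and let $p:V\to\tau_C$ be an equivariant linear projection. Then $p$ maps $T_v(X)$ isomorphically onto $\tau_C$ for all $v\in C^o$. Thus $p|_X$ is \'etale along $C^o$.
\end{lemma}

\begin{proof}
If $T_v(X)\cap\ker p\neq0$ for one $v\in C^o$, the same is true for all of them. This is a closed condition in the Grassmannian, so $\tau_C\cap\ker p\neq0$, which is absurd.
\end{proof}

\begin{lemma}\label{DEG}
Let $f:X\to{\mathbb A}^n$ be finite of degree $d$, and suppose $v\in X$ is the only point of its fibre. Then the ideal $J={\mathfrak m}_{f(v)}{\mathcal O}_{X,v}$ has Samuel multiplicity $d$. If ${\mathfrak m}_v$ is integral over $J$, then $\mult_vX=d$. If $f$ is \'etale at $v$, then $f$ is an isomorphism.
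\end{lemma}

\begin{proof}
The ring ${\mathcal O}_{X,v}$ is a finite module of rank $d$ over the regular local ring ${\mathcal O}_{{\mathbb A}^n,f(v)}$. The first two claims follow, because multiplicity is proportional to rank and is unchanged on passing to a reduction \cite[Theorems 14.8, 14.13]{ma}. If $f$ is \'etale at $v$, we get $d=1$, and a finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\section{Two Criteria for Smoothness at an Attractive Point}\label{crit}

Distinct $T$-curves through a fixed point of $G/P$ have distinct tangents, so the following result includes Theorem \ref{PT}(1).

\begin{theorem}\label{ONE}
Let $C\in E(X,x)$ be good. Assume that $TE(X,x)\subset\tau_C$, and that $T_x(D)\neq T_x(C)$ for all other $D\in E(X,x)$. Then $X$ is smooth at $x$.
\end{theorem}

\begin{proof}
Let $p:X\to\tau_C$ be the restriction of an equivariant projection, and let $D\in E(X,x)$. As ${\rm d}p$ is the identity on $T_x(D)$, the components of $p$ span the cotangent space of $D$ at $x$. Being homogeneous, they generate $k[D]$. So $p$ maps $D$ isomorphically onto a curve whose tangent space at $0$ is $T_x(D)$. In particular $p$ is finite, by Lemma \ref{FIN}.

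The set $p^{-1}(p(C))$ is therefore a union of $T$-curves $D$ with $p(D)=p(C)$. Any such $D$ has $T_x(D)=T_x(C)$, so $D=C$. Hence each $v\in C^o$ is the only point of its fibre. By Lemmas \ref{ET} and \ref{DEG}, $p$ is an isomorphism.
\end{proof}

For Theorem \ref{SURF} we do not know in advance that the projection is finite. We use Grothendieck's Connectedness Theorem \cite[Exp.~XIII, Th\'eor\`eme 2.1]{sga}: {\em if $(R,{\mathfrak m})$ is a complete Noetherian local domain and $f_1,\dots,f_r\in{\mathfrak m}$, with $r\leq\dim R-2$, then the punctured spectrum of $R/(f_1,\dots,f_r)$ is connected.}

\begin{proof}[Proof of Theorem \ref{SURF}]
Let $\tau$ be the common translate and $p:X\to\tau$ the restriction of an equivariant projection. The set of points of $\Sigma$ at which $p$ is not \'etale is closed and $T$-stable. It contains no $T$-curve by Lemma \ref{ET}, so $p$ is \'etale along $\Sigma\setminus\{0\}$. Put
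$$Y=\{(u,v)\in X\times\Sigma\mid p(u)=p(v)\},\qquad \Delta=\{(v,v)\mid v\in\Sigma\}.$$
The diagonal of an unramified morphism is open, so $\Delta\setminus\{0\}$ is open in $Y$. Thus $Y=\Delta\cup Y'$, where $Y'$ is closed and $T$-stable and $\Delta\cap Y'=\{0\}$.

The ring $k[X\times\Sigma]$ is a positively graded domain. Its completion at $0$ is the product of its graded pieces, hence is a domain, of dimension $n+2$. Since $Y$ is defined by $n$ equations, the punctured spectrum of $\widehat{\mathcal O}_{Y,0}$ is connected. If $Y'\neq\{0\}$, then $Y'$ has positive dimension at $0$, and $\Delta$ and $Y'$ disconnect this spectrum. So $Y=\Delta$; that is, $p^{-1}(p(v))=\{v\}$ for all $v\in\Sigma$. Taking $v=0$ shows that $p$ is finite. Taking $v\neq0$, Lemma \ref{DEG} shows that it is an isomorphism.
\end{proof}

The next corollary is \cite[Theorem 5.2]{ck} without its third hypothesis, which asked the common translate to meet the tangent space of every $T$-curve nontrivially.

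\begin{corollary}
Suppose $n\geq2$ and that, with at most $n-2$ exceptions, the curves in $E(X,x)$ are good and have the same Peterson translate. Then $X$ is smooth at $x$.
\end{corollary}

\begin{proof}
For each exceptional curve, choose a coordinate not vanishing identically on it. The common zero set in $X$ has dimension at least two. By Lemma \ref{FIN}, it contains a surface to which Theorem \ref{SURF} applies.
\end{proof}

\section{A Lemma on $T$-surfaces in $G/P$}\label{lift}

From now on $X$ is a $T$-variety of dimension $n$ in $G/P$. We may assume $G$ is adjoint, so the character group of $T$ is the lattice $Q$ spanned by the root system $\Phi$. A fixed point $x$ has an open neighborhood in $G/P$ equivariantly isomorphic to
$$V=T_x(G/P)=\bigoplus_{\g\in\Psi}V_\g ,$$
where $\Psi$ lies in a positive system of $\Phi$ and the line $V_\g=ke_\g$ corresponds to the orbit $U_\g x$ of the root subgroup. Let $z_\g$ be the coordinates dual to the $e_\g$. In local arguments we again write $X$ for $X\cap V$. No two elements of $\Psi$ are proportional, so the $T$-curves in $V$ are the lines $V_\g$, and each $T$-submodule of $V$ is a sum of such lines. We let $\Omega$ and $\Omega_C$ denote the sets of weights of $TE(X,x)$ and $\tau_C$.

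\begin{lemma}\label{ROOT}
Let $\A,\B$ be non-proportional roots.
\begin{itemize}
\item[\rm(1)] The root $\A$ is primitive in $Q$. If $G$ has no $G_2$ factors, the image of $\B$ in $Q/\Z\A$ is primitive or twice a primitive element.
\item[\rm(2)] The roots $h\B-m\A$ with integers $h\geq2$ and $m\geq1$ are those in the following table.
\end{itemize}
\begin{center}\rm
\begin{tabular}{cccccl}
 &type&$\A$&$\B$&angle&$h\B-m\A$\\ \hline
(i)&$B_2$&long&short&$\pi/4$&$2\B-\A$\\
(ii)&$G_2$&long&short&$\pi/6$&$2\B-\A,\ 3\B-\A,\ 3\B-2\A$\\
(iii)&$G_2$&short&short&$\pi/3$&$2\B-\A$\\
(iv)&$G_2$&short&long&$\pi/6$&$2\B-3\A$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The rank two system $\Phi\cap(\Q\A+\Q\B)$ has a base $\{\A,\A'\}$, and this extends to a base of $\Phi$ \cite[VI, \S1.7, Proposition 24]{bo}. The coefficient of $\A'$ in a root of this system has absolute value at most $3$, and at most $2$ outside $G_2$. This gives (1).

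In (2), the coefficient of $\A'$ in $\B$ must be $\pm1$. Applying $-r_\A$, which fixes $\A$, we may assume it is $1$. A coefficient greater than one occurs in only three cases. In these, the roots with positive coefficient are
\begin{align*}
B_2,\ \A\text{ long}:&\quad \A',\ \A+\A',\ \A+2\A';\\
G_2,\ \A\text{ long}:&\quad \A',\ \A+\A',\ \A+2\A',\ \A+3\A',\ 2\A+3\A';\\
G_2,\ \A\text{ short}:&\quad \A',\ \A+\A',\ 2\A+\A',\ 3\A+\A',\ 3\A+2\A'.
\end{align*}
The table is read off from these lists.
\end{proof}

Let $C=V_\A$ be a good curve and $p:X\to\tau_C$ the projection. Clearly $\A\in\Omega_C$. Given another $\B\in\Omega_C$, Lemma \ref{ET} shows that $p^{-1}(V_\A\oplus V_\B)$ has a unique component $\Sigma_\B$ containing $C$. It is a $T$-stable surface, and it is smooth along $C^o$ with \'etale coordinates $z_\A,z_\B$. Let $\Gamma_\B$ be the set of $\g\in\Psi$ such that $z_\g$ is not identically zero on $\Sigma_\B$. By construction,
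\begin{equation}\label{GAM}
\Gamma_\B\cap\Omega_C=\{\A,\B\}.
\end{equation}

\begin{lemma}\label{LIFT}
Every $\g\in\Gamma_\B\setminus\{\A\}$ has the form $h\B-m\A$ with integers $h\geq1$ and $m$, and $m\geq1$ implies $h\geq2$. Let $\nu_C(\B)$ be the one with the largest ratio $m/h$. Then $\nu_C(\B)\in\Omega$, and one of the following holds:
\begin{itemize}
\item[\rm(a)] $\nu_C(\B)=\B$, and the $T$-curves of $\Sigma_\B$ are exactly $V_\A$ and $V_\B$;
\item[\rm(b)] $\nu_C(\B)\notin\Omega_C$, and $\nu_C(\B)$ is listed for the pair $(\A,\B)$ in Lemma \ref{ROOT}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\geq1$ be the order of vanishing of $z_\g|_{\Sigma_\B}$ along $C$. Then $z_\g z_\B^{-h}$ restricts to a nonzero eigenfunction on $C^o$, which must be $c_\g z_\A^{-m}$ for some $m\in\Z$ and $c_\g\neq0$. Hence $\g=h\B-m\A$.

At the point $te_\A\in C^o$, the tangent space of $\Sigma_\B$ contains $\sum c_\g t^{-m}e_\g$, the sum being over those $\g$ with $h=1$. As $t\to0$, the line through this vector tends to the $V_\g$ with the largest $m$. That $\g$ lies in $\Omega_C$, so it is $\B$ by \eqref{GAM}. Thus $h=1$ implies $m\leq0$.

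Put $\nu=\nu_C(\B)$, so that $\A$ and $\nu$ span the edges of the cone generated by $\Gamma_\B$. Choose $u\in\Sigma_\B$ with $z_\g(u)\neq0$ for all $\g\in\Gamma_\B$, and a one parameter subgroup $\mu$ with $\langle\nu,\mu\rangle=0<\langle\A,\mu\rangle$. Then $\lim_{t\to0}\mu(t)u$ is a nonzero point of $V_\nu$. So $V_\nu\subset\Sigma_\B$ and $\nu\in\Omega$.

If $\nu\neq\B$, then $\nu$ has $m\geq1$, and (b) follows from \eqref{GAM} and Lemma \ref{ROOT}. If $\nu=\B$, then $m\leq0$ for all $\g$. The orbit $Tu$ is dense in $\Sigma_\B$, so the invariant rational function $z_\g z_\B^{-h}z_\A^{m}$ is constant on $\Sigma_\B$. Hence $\Sigma_\B$ is the graph of a polynomial map on $V_\A\oplus V_\B$, and it has just two $T$-curves.
\end{proof}

As a first consequence, we locate the failure in $G_2$ of \cite[Theorem 1.5]{ck}. Let $\Theta_x(X)$ be the linear span of the reduced tangent cone at $x$.

\begin{corollary}\label{THETA}
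Let $C=V_\A$ be good, and suppose $\B\in\Omega_C$ but $V_\B\not\subset\Theta_x(X)$. Then $\A$ is a short root of a $G_2$ factor, and $\nu_C(\B)=2\B-3\A$ is the unique root of that factor which lies in $\Psi$ and is orthogonal to $\A$. In particular, there is at most one such $\B$.
\end{corollary}

\begin{proof}
Clearly $\B\neq\A$. Suppose $h-m\geq1$ for every $h\B-m\A\in\Gamma_\B$. Take $u$ as above and $\mu$ with $\langle\A,\mu\rangle=\langle\B,\mu\rangle=c>0$. Then $\lim_{t\to0}t^{-c}\mu(t)u$ exists, lies in the tangent cone, and has nonzero $\B$-component. As $\Theta_x(X)$ is $T$-stable, it contains $V_\B$, a contradiction. So some element of $\Gamma_\B$ has $m\geq h\geq1$. By Lemma \ref{LIFT} it appears in the table, and only row (iv) is possible.
\end{proof}

\section{Equal Peterson Translates}\label{equal}

\begin{proof}[Proof of Theorem \ref{PT}(2)]
Let $C=V_\A$ and $D=V_\B$. Both $\A$ and $\B$ lie in $\Omega_C=\Omega_D$, so $\nu=\nu_C(\B)$ and $\nu'=\nu_D(\A)$ are defined. If $\nu=\B$ or $\nu'=\A$, then Lemma \ref{LIFT} supplies a surface whose only $T$-curves are $C$ and $D$, and Theorem \ref{SURF} finishes the proof.

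Otherwise both $(\A,\B)$ and $(\B,\A)$ occur in the table. The angle $\pi/6$ being excluded, we are in row (iii), with $\nu=2\B-\A$ and $\nu'=2\A-\B$. We show this is impossible. The roots
$$\nu',\quad \A,\quad \A+\B,\quad \B,\quad \nu$$
are consecutive in a $G_2$ factor, and $\nu,\nu'\in\Psi$. A positive system containing $\Psi$ contains these five roots and one more root of this factor, adjacent to $\nu$ or to $\nu'$. Exchanging $C$ and $D$ if necessary, assume it is adjacent to $\nu$. Let $\mu$ be a one parameter subgroup of $T$ in this factor with $\langle\A,\mu\rangle=0<\langle\B,\mu\rangle$. Then $\nu'$ is the only element of $\Psi$ which is negative on $\mu$.

Now $\mu$ fixes each $v\in C^o$. By Lemma \ref{ET}, the functions $z_\g-z_\g(v)$, $\g\in\Omega_C$, are regular parameters of $X$ at $v$. Give $z_\g$ the degree $\langle\g,\mu\rangle$. Since $\nu'\notin\Omega_D=\Omega_C$, these parameters are homogeneous of nonnegative degree. The function $z_{\nu'}$ has negative degree, so its power series at $v$ is zero. As $X$ is irreducible, $z_{\nu'}$ vanishes on $X$. This contradicts $\nu'\in\Omega$.

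For the last sentence of the theorem, note that the angle $\pi/6$ occurs only inside a $G_2$ factor, and that three vectors in a plane cannot form this angle pairwise.
\end{proof}

\begin{corollary}\label{SV}
Let $G$ be arbitrary and $X$ a Schubert variety in $G/P$. If two distinct good curves through $x$ have the same Peterson translate, then $X$ is smooth at $x$.
\end{corollary}

\begin{proof}
We may assume the weights $\A,\B$ lie in a $G_2$ factor. Write $X=X_1\times X_2$ and $x=(x_1,x_2)$, where $X_1$ is a Schubert variety for that factor. Then $|E(X_1,x_1)|\leq\dim X_1$. Indeed, distinct curves through $x_1$ lead to distinct fixed points. In the full flag variety these have length of the opposite parity, and $X_1$ has $\dim X_1$ fixed points of each parity. For a maximal parabolic, $X_1$ has only $\dim X_1+1$ fixed points.

By Lemma \ref{FIN}, the projection of the affine neighborhood of $x_1$ in $X_1$ to $TE(X_1,x_1)$ is finite, hence surjective. The preimage of $V_\A\oplus V_\B$ has dimension two, and its only $T$-curves are $V_\A$ and $V_\B$. Apply Theorem \ref{SURF} to a surface in it.
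\end{proof}

\section{Multiplicities and the Simply Laced Case}\label{mult}

By Lemma \ref{FIN}, the projection $q:X\cap V\to TE(X,x)$ is finite. So for each $\g\in\Psi\setminus\Omega$ there is a relation
\begin{equation}\label{INT}
z_\g^N+a_1z_\g^{N-1}+\dots+a_N=0
\end{equation}
on $X\cap V$, in which $a_i$ is a linear combination of monomials $z_{\nu_1}\cdots z_{\nu_j}$ with all $\nu_l\in\Omega$ and $\nu_1+\dots+\nu_j=i\g$. As in \cite[\S9]{ck}, we will estimate the degrees of these monomials by pairing with roots.

For the rest of this section assume $|\Omega|=n$. Then $q$ is surjective, and we denote its degree by $d_x$. Let $[X]_x\in\Sym Q$ be the restriction of $[X]_T$ to $x$, or equivalently to $V$; see \cite{br97} for equivariant Chow rings. We choose signs so that the hyperplane $z_\g=0$ has class $\g$. By Lemma \ref{DEG}, $\ker q$ meets $X$ at $0$ with intersection multiplicity $d_x$. Thus $[X]_x\prod_{\nu\in\Omega}\nu=d_x\prod_{\g\in\Psi}\g$, which is the well known formula
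\begin{equation}\label{CLASS}
[X]_x=d_x\prod_{\g\in\Psi\setminus\Omega}\g .
\end{equation}

\begin{lemma}\label{RES}
If $|\Omega|=n$ and $C=V_\A$ is good, then
$$d_x\prod_{\B\in\Omega_C\setminus\Omega}\B=\prod_{\nu\in\Omega\setminus\Omega_C}\nu\qquad\text{in }\Sym(Q/\Z\A).$$
\end{lemma}

\begin{proof}
The subtorus $S=\ker\A$ fixes $C$ pointwise, so the image of $[X]_x$ in $\Sym(Q/\Z\A)$ is the restriction of $[X]_S$ to any $v\in C^o$. As $X$ is smooth at $v$, this is the product of the $S$-weights of $V/T_v(X)$. By Lemma \ref{ET}, these are the images of the roots in $\Psi\setminus\Omega_C$. Compare with \eqref{CLASS} and cancel the common factors, which are nonzero modulo $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MULT}]
(1) Let $C=V_\A$, and let $I$ be the ideal generated by the $z_\B$ with $\B\in\Omega\setminus\{\A\}$. We claim that $a_i\in I^i$ in \eqref{INT}. A monomial of $a_i$ gives an equation
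$$i\g=m\A+\B_1+\dots+\B_j,\qquad m\geq0,\quad \B_l\in\Omega\setminus\{\A\},$$
and we must show $j\geq i$. Give all roots square length $2$, so distinct elements of $\Psi$ have inner product $0$ or $\pm1$. If $(\A,\g)\leq0$, pairing with $\g$ yields $2i\leq j$. If $(\A,\g)=1$, pair instead with $\eta=2\g-\A$. We have $(\g,\eta)=3$, $(\A,\eta)=0$ and $(\B_l,\eta)\leq3$, so $3i\leq3j$. This proves the claim, and so every $z_\g$ with $\g\notin\Omega$ is integral over $I$.

The set $q^{-1}(V_\A)$ is a union of $T$-curves, and $q$ is the identity on each $T$-curve. Hence every $v\in V_\A$, including $v=0$, is the only point of its fibre. The ideal ${\mathfrak m}_v$ is generated by $z_\A-z_\A(v)$, $I$ and the $z_\g$ with $\g\notin\Omega$, so it is integral over ${\mathfrak m}_{q(v)}{\mathcal O}_{X,v}$. By Lemma \ref{DEG}, $\mult_vX=d_x$ for all $v\in V_\A$.

(2) In the absence of $G_2$ factors, $\langle\nu,\g^\vee\rangle\leq2$ for all roots $\nu,\g$. Pairing with $\g^\vee$ shows that $a_i$ lies in the $i$th power of the ideal $(z_\nu\mid\nu\in\Omega)$. Hence $\mult_xX=d_x$ by Lemma \ref{DEG}.

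Let $C=V_\A$. If $\B\in\Omega_C\setminus\Omega$, then $\nu_C(\B)\neq\B$, so $\nu_C(\B)=2\B-\A\in\Omega\setminus\Omega_C$ by Lemma \ref{LIFT}. Thus $\B\mapsto2\B-\A$ is an injection from $\Omega_C\setminus\Omega$ to $\Omega\setminus\Omega_C$. Both sets have $r$ elements, so it is a bijection, and Lemma \ref{RES} gives $d_x=2^r$.
\end{proof}

\section{Linear Tangent Cones}\label{cone}

If the reduced tangent cone at $x$ is linear, then it contains $TE(X,x)$ and has dimension $n\leq|\Omega|$. So it equals $TE(X,x)$, and $|\Omega|=n$. The $z_\g$ with $\g\notin\Omega$ are then nilpotent in the associated graded ring of ${\mathcal O}_{X,x}$. Therefore the remaining coordinates generate a reduction of ${\mathfrak m}_x$, and $\mult_xX=d_x$.

\begin{proof}[Proof of Theorem \ref{TC}]
Assume $X$ is singular at $x$, and let $C=V_\A$ be any good curve. By Theorem \ref{PT}(1), there is a $\B\in\Omega_C\setminus\Omega$. By Corollary \ref{THETA}, $\B$ is unique, $\A$ is a short root of a $G_2$ factor, and $\nu=\nu_C(\B)=2\B-3\A$ is orthogonal to $\A$. Since $|\Omega|=|\Omega_C|$, Lemma \ref{LIFT} gives
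\begin{equation}\label{EXC}
\Omega_C\setminus\Omega=\{\B\},\qquad \Omega\setminus\Omega_C=\{\nu\}.
\end{equation}
Lemma \ref{RES} now shows $\mult_xX=d_x=2$.

Let $D=V_{\A'}$ be a second good curve, with corresponding roots $\B',\nu'$, and suppose $\A'$ lies in a different simple factor. By \eqref{EXC}, $\A'\in\Omega_C$. The plane spanned by $\A$ and $\A'$ contains no other element of $\Psi$, so the surface $\Sigma_{\A'}\subset X$ is $V_\A\oplus V_{\A'}$. It is fixed pointwise by the codimension two subtorus $S$ on which $\A$ and $\A'$ vanish. Its intersection with the smooth locus of $X$ is connected and contains $C^o$ and $D^o$, and the $S$-weights of $T_v(X)$ are constant along this intersection. By Lemma \ref{ET}, $\tau_C\cong\tau_D$ as $S$-modules. Summing the weights gives
$$\B-\nu\equiv\B'-\nu'\pmod{\Q\A+\Q\A'}.$$
Projecting to the factor of $\A$, we find $3\A-\B=\B-\nu\in\Q\A$, which is false. So all good curves belong to the same factor.

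Choose a positive system containing $\Psi$. List its roots in this factor in angular order, using coordinates with respect to the short and the long simple root:
\begin{equation}\label{G2}
\begin{aligned}
\g_1&=(1,0),&\g_2&=(3,1),&\g_3&=(2,1),\\
\g_4&=(3,2),&\g_5&=(1,1),&\g_6&=(0,1).
\end{aligned}
\end{equation}
The possible triples $(\A,\B,\nu)$ are $(\g_1,\g_2,\g_4)$, $(\g_3,\g_4,\g_6)$ and $(\g_5,\g_4,\g_2)$. By \eqref{EXC}, the first requires $\g_4\in\Omega$, while the others require $\g_4\notin\Omega$. Hence there are at most two good curves.
\end{proof}

\section{A Global Form of Peterson's $ADE$ Theorem}\label{global}

The {\em Bruhat graph} of a $T$-variety $X$ in $G/P$ has the fixed points as vertices and the $T$-curves as edges.

\begin{lemma}\label{CONN}
The Bruhat graph of $X$ is connected.
\end{lemma}

\begin{proof}
Let $\lambda$ be a one parameter subgroup positive on the roots of $B$. Call $x\in X^T$ a top vertex if all curves in $E(X,x)$ have positive roots as weights. At such a vertex, \eqref{INT} shows that $z_\g$ vanishes on $X\cap V$ for every negative $\g\in\Psi$. So $\lambda$ contracts a dense open subset of $X$ to $x$, and there is at most one top vertex. Any other vertex $x$ lies on a curve of negative weight $\nu$, which joins it to $r_\nu x>x$ in the Bruhat-Chevalley order. Following such curves, we reach the top vertex.
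\end{proof}

Together with Theorem \ref{MULT}(1), this gives

\begin{corollary}\label{CONST}
Let $G$ be simply laced, and suppose $|E(X,x)|=\dim X$ for all $x\in X^T$, as is the case if $k=\C$ and $X$ is rationally smooth. Then the multiplicity of $X$ is constant on the union of its $T$-curves, and in particular on $X^T$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{GLOB}]
Every $T$-curve through a smooth fixed point is good. So by Theorem \ref{TC}, the neighbors of a smooth vertex of the Bruhat graph are smooth. If (2) holds, Lemma \ref{CONN} shows that the singular locus has no fixed point. Being projective and $T$-stable, it is empty. Thus (2) implies (1).

By \S\ref{cone}, formula \eqref{CLASS} holds at every fixed point. Recall that the content of an integral polynomial is the greatest common divisor of its coefficients. Since roots are primitive, Gauss's Lemma shows that $[X]_x$ has content $d_x$. At a smooth point $d_x=1$, so (1) implies (3).

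Now assume (3). We first show that no prime $\ell$ divides all the $d_x$. The classes of the Schubert varieties $X(w)$ are a basis of the equivariant Chow ring over $\Sym Q$. Write $[X]_T=\sum c_w[X(w)]_T$, and choose $w$ maximal such that $\ell\nmid c_w$. Since $[X(y)]_w=0$ unless $w\leq y$,
$$[X]_w\equiv c_w[X(w)]_w\pmod\ell .$$
The right side is nonzero modulo $\ell$, because $[X(w)]_w$ is a product of roots. So $w\in X$ and $\ell\nmid d_w$.

Next let $x,y\in X^T$ be joined by a $T$-curve of $X$, with weight $\A$ at $x$. The torus $\ker\A$ fixes this curve pointwise, so $[X]_x$ and $[X]_y$ have the same image in $\Sym(Q/\Z\A)$. By \eqref{CLASS} and Lemma \ref{ROOT}(1), the content of this image is $d_x$ times a power of $2$, and also $d_y$ times a power of $2$. By Lemma \ref{CONN}, all the $d_x$ have the same odd part. The previous paragraph shows that this odd part is $1$ and that some $d_x$ is odd. For that $x$ we have $d_x=1$, so $q$ is an isomorphism. This proves (2).

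An integer dividing $[X]_T$ divides $[X]$, which gives the assertion about Schubert coefficients. For the last assertion, Brion's result gives $|\Omega|=n$ at each fixed point. In simply laced type this makes the reduced tangent cone linear, as in \cite[Theorem 1.8]{ck}. Indeed, pairing with $\g^\vee$ shows that the monomials of $a_i$ in \eqref{INT} have degree at least $2i$, so each $z_\g$ with $\g\notin\Omega$ vanishes on that cone.
\end{proof}

\section{Four Examples and a Problem}\label{ex}

Any closed irreducible $T$-stable subset of $V$ is an open subset of its closure in $G/P$, so local examples can be given by equations in $V$. In the first two, the flag variety is $G_2/B$, and $a,b,c,d,e,f$ denote the coordinates belonging to the roots $\g_1,\dots,\g_6$ of \eqref{G2}.

\begin{example}\label{E1}
{\em Two equal Peterson translates at a singular point.} Put $g=d^2-c^3f$ and $h=c^3-bd$, and let $X\subset V$ be the locus where
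$$\begin{pmatrix}g&b&a^5e\\ e^6&df&h\end{pmatrix}$$
has rank at most one. The entries have degrees $(6,4),(3,1),(6,1)$ in the first row and $(6,6),(3,3),(6,3)$ in the second. So the minors
$$gdf-be^6,\qquad gh-a^5e^7,\qquad bh-a^5def$$
are $T$-eigenvectors. As $X$ is determinantal, each of its components has dimension at least $4$. On the hyperplane $e=0$, the first and third minors become $gdf$ and $bh$, which are coprime. So $X\cap\{e=0\}$ has dimension at most $3$ and contains no component of $X$. Where $e\neq0$, the equations of $X$ are
$$b=gdf/e^6,\qquad a^5=g\,(c^3-gd^2f/e^6)/e^7 .$$
The second is an Eisenstein equation for the prime $g$ of $k[c,d,e^{\pm1},f]$. Hence $X$ is irreducible of dimension $4$.

The $c$-axis $C$ and the $d$-axis $D$ lie in $X$. At a nonzero point of either one, the differentials of the minors cut out the subspace $\{b=f=0\}$. Thus both curves are good and $\tau_C=\tau_D=\{b=f=0\}$. But $X$ also contains the $f$-axis, so it is singular at $0$.
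\end{example}

\begin{example}\label{E2}
{\em Two good curves and a linear reduced tangent cone at a singular point.} The hypersurface $d^2=c^3f+be^3$ in $V$ is irreducible, and it is $T$-stable because each term has degree $(6,4)$. It is singular at $0$, with reduced tangent cone $d=0$. Both the $c$-axis and the $e$-axis are good.
\end{example}

\begin{example}\label{E3}
{\em A normal, rationally smooth, singular $T$-variety in type $A_3$.} Let $k=\C$ and
$$G/P=\Big\{(\xi,\eta)\in{\mathbb P}^3\times{\mathbb P}^3\ \Big|\ \sum\xi_i\eta_i=0\Big\}.$$
Put $u_i=\xi_i\eta_i$. In the projective plane $\sum u_i=0$, let $F=0$ be the conic parametrized by $(2s^2,2t^2,-(s+t)^2,-(s-t)^2)$. It is tangent to each of the four lines $u_i=0$. Let $X\subset G/P$ be the $T$-stable divisor $F(u)=0$.

Consider a chart $\xi_i=\eta_j=1$ with $i\neq j$, and let $l,m$ be the other two indices. Up to a scalar, $F=L^2-u_lu_m$, where $L,u_l,u_m$ is a basis of the linear forms on the plane. Since $u_i,u_l,u_m$ is another basis and $u_i=\eta_i$, the functions $L,\xi_l,\eta_l,\xi_m,\eta_m$ are coordinates on the chart. In them $X$ is given by
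$$L^2=\xi_l\eta_l\xi_m\eta_m .$$
This is the quotient of $\C^4$ by the group of even sign changes. So $X$ is normal and rationally smooth. Being an ample divisor, it is connected, hence irreducible. At every fixed point it has a linear reduced tangent cone and multiplicity $2$, and none of its $T$-curves is good.
\end{example}

\begin{example}\label{E4}
{\em Theorem \ref{GLOB} fails for $G_2$.} Let $k=\C$, and let $G/P\subset{\mathbb P}^6$ be the quadric $\zeta^2=\sum_{i=1}^3\xi_i\eta_i$. Here $\zeta$ has weight zero, and the weights of the other coordinates are the six short roots. Let $X$ be the closure of the $T$-orbit of a point whose only zero coordinates are $\zeta$ and $\eta_2$. The fixed points of this toric surface correspond to five vertices of the hexagon of short roots. The chart at each is given by the semigroup generated by the vectors to the other four.

At a vertex of the hexagon with edge vectors $\A,\A'$, the vectors to the remaining vertices are $\A$, $2\A+\A'$, $2\A+2\A'$, $\A+2\A'$ and $\A'$. So $X$ is smooth at the three vertices not adjacent to the omitted one. At the other two, the semigroup is generated by $\A$, $\B=2\A+\A'$ and $\nu=\A+2\A'$. The chart is then the surface $z_\B^2=z_\A^3z_\nu$ of \cite[Remark 7.4]{ck}. Thus $X$ has smooth fixed points, and its reduced tangent cones at all fixed points are linear, yet it is singular.
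\end{example}

We end with a question. By Corollary \ref{CONST}, a rationally smooth $T$-variety in a simply laced $G/P$ has a single multiplicity at its fixed points. Products of copies of Example \ref{E3} realize every power of $2$. We do not know which other integers occur.

\end{document}
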